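\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}

\begin{document}

\title[Short Existence Proof for a Barotropic BGK Model]{A Short Proof of Global Existence for a BGK Model of Barotropic Gas Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{BGK-type model, mild solutions, kinetic entropy inequality, time delay, velocity averaging}

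\begin{abstract}
We give a short, self-contained proof of the theorem of Koo and Song that Bouchut's BGK model for barotropic gases has a global mild entropy solution for every initial datum of finite mass and kinetic entropy. All dimensions and all admissible exponents, including the end point, are treated at once. The approximate solutions come from a time delay, and their moments converge by an elementary duality argument. The entropy inequality follows from Jensen's inequality and holds for every mild solution.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{System and Notions}
This paper concerns the Cauchy problem for Bouchut's kinetic model of a barotropic gas \cite[Section 3.1.2]{bouchut1999},
\begin{equation}\label{BGK}
\partial_t f+v\cdot\nabla_x f=\frac1\tau\,(M[f]-f),\qquad f|_{t=0}=f_0,
\end{equation}
where $f(t,x,v)\ge0$, $(x,v)\in\R^n\times\R^n$ and $\tau>0$. Given $\gamma\in(1,\frac{n+2}{n}]$ and $\kappa>0$, put
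\[
d:=\frac{2}{\gamma-1}-n\ge 0,\qquad c_1:=\frac{2\gamma\kappa}{\gamma-1},\qquad
c_2:=c_1^{-\frac1{\gamma-1}}\,\frac{\Gamma(\frac{\gamma}{\gamma-1})}{\pi^{n/2}\,\Gamma(\frac d2+1)} .
\]
The end point $\gamma=\frac{n+2}{n}$ corresponds to $d=0$. The density and velocity of $f$ are given by $(\rho_f,\rho_fu_f):=\int_{\R^n}(1,v)f\dd v$, with $u_f:=0$ where $\rho_f=0$. The Maxwellian is
\begin{equation}\label{eq:M}
M[f](v):=\begin{cases}
c_2\big(c_1\rho_f^{\gamma-1}-|v-u_f|^2\big)_+^{d/2}& d>0,\\[4pt]
c_2\,\mathbf 1_{|v-u_f|^2\le c_1\rho_f^{\gamma-1}}& d=0,
\end{cases}
\end{equation}
and the kinetic entropy is defined for $\xi\ge0$ by
\[
H(\xi,v):=\frac{|v|^2}{2}\,\xi+\Psi(\xi),\qquad
\Psi(\xi):=\begin{cases}
\dfrac{1}{2c_2^{2/d}}\,\dfrac{\xi^{1+2/d}}{1+2/d}& d>0,\\[10pt]
\infty\cdot\mathbf 1_{\xi>c_2}& d=0.
\end{cases}
\]
In both cases $H(\cdot,v)$ is non-negative, convex and lower semicontinuous. For $g=g(x,v)\ge0$ we write
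\[
\calH(g):=\iint_{\R^{2n}}H(g,v)\dd x\dd v,\qquad \calE(g):=\iint_{\R^{2n}}g\dd x\dd v+\calH(g).
\]
Thus $\calE(g)<\infty$ means that $(1+|v|^2)g\in L^1$, together with $g\in L^{1+2/d}$ if $d>0$ and $g\le c_2$ if $d=0$. Setting $p:=1+2/d$ if $d>0$ and $p:=2$ if $d=0$, we have $1<p<\infty$ and
\begin{equation}\label{eq:coercive}
\iint_{\R^{2n}}\big(|v|^2g+g^p\big)\dd x\dd v\le C\,\calE(g),\qquad C=C(n,\gamma,\kappa).
\end{equation}

The Maxwellian was designed in \cite{bouchut1999} to have the following properties. They are verified in Appendix \ref{app:min}.

\begin{lemma}\label{lem:min}
If $f=f(v)\ge0$ and $f+H(f,v)\in L^1(\R^n)$, then
\[
\int_{\R^n}(1,v)M[f]\dd v=\int_{\R^n}(1,v)f\dd v,\qquad
\int_{\R^n}H(M[f],v)\dd v\le\int_{\R^n}H(f,v)\dd v .
\]
\end{lemma}

\subsection{History and Review}
Relaxation models of this kind originate in \cite{bgk1954}, and global existence for the classical BGK equation is due to Perthame \cite{perthame1989}. For the barotropic model, Berthelin and Bouchut \cite{berthelinbouchut2000} treated one space dimension by a fixed point argument of Schauder type and velocity averaging. Berthelin and Vasseur \cite{berthelinvasseur2005} showed that solutions which obey the kinetic entropy inequality converge, as $\tau\to0$, to smooth solutions of the barotropic Euler equations. Choi and Hwang \cite{choihwang2024} constructed weak solutions in higher dimensions for $\gamma\in(1,\frac{n+4}{n+2}]\cup\{\frac{n+2}{n}\}$.

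The full range of $\gamma$, with no assumption beyond finite mass and entropy, was reached by Koo and Song \cite{koosong}. They prove a Lipschitz estimate for the Maxwellian and use it to solve a regularized equation by Picard iteration. The regularization is removed by a tightness estimate and the averaging lemma of \cite{dipernalionsmeyer1991}, and the entropy inequality is carried through both limits. Regularized Maxwellians are also the basis of the later existence proofs for mixtures \cite[Appendix C]{chochoihwangsong} and for the Fermi--Dirac model \cite{choihwangsong}. A related model with a force is solved in \cite{choikimtse} by the Leray--Schauder principle.

\subsection{Main Result}
We use the notion of solution of \cite{koosong}.

\begin{definition}\label{def:mild}
Let $f_0\ge0$ and $\calE(f_0)<\infty$. A function $f\ge0$ with $\calE(f(\cdot))\in L^\infty(0,\infty)$ is a \textbf{mild solution} of \eqref{BGK} if, for every $t\ge0$ and a.e.\ $(x,v)$,
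\[
f(t,x,v)=e^{-t/\tau}f_0(x-tv,v)+\frac1\tau\int_0^te^{-(t-s)/\tau}M[f](s,x-(t-s)v,v)\dd s .
\]
It is a \textbf{mild entropy solution} if in addition, for every $t\ge0$,
\begin{equation}\label{eq:kei}
\calH(f(t))+\frac1\tau\int_0^t\big(\calH(f(s))-\calH(M[f](s))\big)\dd s\le\calH(f_0).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
Let $n\ge1$, $\gamma\in(1,\frac{n+2}{n}]$ and $\kappa,\tau>0$. For every $f_0\ge0$ with $\calE(f_0)<\infty$, problem \eqref{BGK} has a mild solution. Moreover, every mild solution is a mild entropy solution.
\end{theorem}

\begin{remark}
The existence of a mild entropy solution is the main theorem of \cite{koosong}, with the same hypotheses and the same conclusion. Our contribution is the proof, together with the observation that \eqref{eq:kei} is automatic. We do not reprove the quantitative stability estimate of \cite{koosong}, which the argument does not need.
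\end{remark}

\subsection{Strategy of Proof}
\subsubsection{Delay and Convexity}
We leave the Maxwellian unchanged and evaluate it at time $t-\ve$. This is Tonelli's device for ordinary differential equations; compare \cite[Chapter 2]{coddingtonlevinson}. The delayed equation is solved explicitly, one time interval after another, so no Lipschitz estimate or fixed point theorem is needed.

Duhamel's formula is an average with respect to a probability measure. One application of Jensen's inequality therefore gives all the uniform bounds and, applied to the solution itself, the entropy inequality. Working with a convex set of states of bounded entropy, and with mere continuity of the Maxwellian, goes back to \cite{berthelinbouchut2000}. An entropy inequality is also derived at the level of the limit equation in \cite{choihwangsong}, there by approximating the derivative of the entropy.

\subsubsection{Compactness by Duality}
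We take a weak limit of the source terms. To identify it, we only need convergence of the moments on bounded sets, so tightness in $x$ plays no role. This convergence is an instance of velocity averaging \cite{glps1988,dipernalionsmeyer1991}, and we prove it directly by the $TT^*$ method. Fourier-free proofs of averaging lemmas by duality appear in \cite{jabinvega2004} and, more recently, in \cite{alphonseguelmamevovelle}. Since we need no rate and can test against bounded functions, the argument reduces here to dominated convergence.

Apart from basic integration theory, the whole proof uses only weak compactness in $L^p$ and $L^\infty$, and the fact that closed convex sets are weakly closed.

\subsection{Organization of the Paper}
Section \ref{sec:app} solves the delayed equation. Section \ref{sec:conv} lets the delay tend to zero and produces a mild solution. The entropy inequality is proved in Section \ref{sec:kei}, and Lemma \ref{lem:min} in Appendix \ref{app:min}.

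\section{Approximate Solutions}\label{sec:app}

Replacing $f(t,x,v)$ by $f(\tau t,\tau x,v)$ turns the relaxation time into $1$ and multiplies every term of \eqref{eq:kei} by $\tau^{-n}$. We therefore take $\tau=1$. Fix $f_0\ge0$ with $E_0:=\calE(f_0)<\infty$, and let
\[
\calK:=\big\{g=g(t,x,v)\ge0 \text{ measurable}:\ \calE(g(t))\le E_0\ \text{ for a.e. }t>0\big\}.
\]
For a source $g\ge0$ define
\begin{equation}\label{eq:Phi}
\Phi g(t,x,v):=e^{-t}f_0(x-tv,v)+\int_0^te^{s-t}g(s,x-(t-s)v,v)\dd s ,
\end{equation}
so that the mild formulation reads $f=\Phi(M[f])$. The maps $(x,v)\mapsto(x-sv,v)$ preserve Lebesgue measure. Hence, for each $t$, changing $g$ on a null set changes $\Phi g(t)$ only on a null set.

\begin{lemma}\label{lem:jensen}
Let $t\ge0$ and $0\le g\in L^1((0,t)\times\R^{2n})$. Then
\begin{equation}\label{eq:jensen}
\calH(\Phi g(t))\le e^{-t}\calH(f_0)+\int_0^te^{s-t}\calH(g(s))\dd s .
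\end{equation}
If $\calE(g(s))\le E_0$ for a.e.\ $s\in(0,t)$, then $\calE(\Phi g(t))\le E_0$.
\end{lemma}

\begin{proof}
The weights in \eqref{eq:Phi} have total mass $e^{-t}+\int_0^te^{s-t}\dd s=1$, and all the values being averaged are taken at the same velocity $v$. Apply Jensen's inequality to $H(\cdot,v)$ and integrate in $(x,v)$ to get \eqref{eq:jensen}. The same argument for $\xi\mapsto\xi+H(\xi,v)$ gives \eqref{eq:jensen} with $\calE$ in place of $\calH$, which implies the last claim.
\end{proof}

\begin{proposition}\label{prop:delay}
For each $\ve>0$ there is $g^\ve\in\calK$ such that, with $f^\ve:=\Phi g^\ve$,
\begin{equation}\label{eq:delay}
g^\ve(t)=0\quad\text{for }0<t\le\ve,\qquad g^\ve(t)=M[f^\ve](t-\ve)\quad\text{for }t>\ve .
\end{equation}
\end{proposition}

\begin{proof}
Set $g^\ve=0$ on $(0,\ve]$. Suppose that $g^\ve$ is known on $(0,j\ve]$ and satisfies $\calE(g^\ve(t))\le E_0$ there. Then \eqref{eq:Phi} defines $f^\ve$ on $[0,j\ve]$, and \eqref{eq:delay} defines $g^\ve$ on $(j\ve,(j+1)\ve]$. On the new interval, Lemmas \ref{lem:min} and \ref{lem:jensen} give $\calE(g^\ve(t))\le\calE(f^\ve(t-\ve))\le E_0$. We conclude by induction on $j$.
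\end{proof}

\section{Proof of Theorem \ref{thm:main}: Convergence Analysis}\label{sec:conv}

By \eqref{eq:coercive} and a diagonal argument, there are $\ve_k\to0$ and $g$ such that
\begin{equation}\label{eq:weak}
g_k:=g^{\ve_k}\weakto g\quad\text{weakly in }L^p((0,T)\times\R^{2n})\text{ for every }T>0 .
\end{equation}
The conditions defining $\calK$ describe a convex subset of each of these spaces. It is closed by Fatou's lemma, hence weakly closed, so $g\in\calK$. Put $f_k:=\Phi g_k$ and $f:=\Phi g$. By Lemma \ref{lem:jensen},
\begin{equation}\label{eq:bounds}
\calE(f_k(t))\le E_0,\qquad \calE(f(t))\le E_0\qquad\text{for all }t\ge0 .
\end{equation}
To see that $f$ is a mild solution, it remains to show that $g=M[f]$.

We write $z=(t,x)\in\R^{1+n}$, $\bar v=(1,v)$, $B_R=\{y\in\R^n:|y|<R\}$ and $Q_T=(0,T)\times B_T$. Compactness will come from the dual of Duhamel's operator,
\[
Lb(z,v):=\int_0^\infty e^{-\sigma}\,b(z+\sigma\bar v)\dd\sigma,\qquad b\in L^\infty(\R^{1+n}).
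\]

\begin{lemma}\label{lem:dual}
Suppose that $b_k\to0$ weakly-$*$ in $L^\infty(\R^{1+n})$ and that all $b_k$ vanish outside one bounded set. Then $Lb_k\to0$ in $L^2(\R^{1+n}\times B_R)$ for every $R>0$.
\end{lemma}

\begin{proof}
Fix $v$ and expand the square as a double integral in $(\sigma,\sigma')$. Translating $z$ by $\sigma\bar v$ and setting $s=\sigma'-\sigma$, we find
\[
\int_{\R^{1+n}}|Lb_k(z,v)|^2\dd z=\int_{\R}\frac{e^{-|s|}}{2}\int_{\R^{1+n}}b_k(z)\,b_k(z+s\bar v)\dd z\dd s ,
\]
because $\int_{\max(0,-s)}^\infty e^{-2\sigma-s}\dd\sigma=\frac12e^{-|s|}$. Now integrate over $v\in B_R$ and substitute $y=sv$. With $\Theta(s,y):=\frac12e^{-|s|}|s|^{-n}\mathbf 1_{|y|<R|s|}$, this gives
\[
\|Lb_k\|_{L^2(\R^{1+n}\times B_R)}^2=\int_{\R^{1+n}}b_k(z)\left(\int_{\R^{1+n}}\Theta(\zeta)\,b_k(z+\zeta)\dd\zeta\right)\dd z .
\]
The kernel $\Theta$ is integrable, with integral $|B_R|$. Hence the inner integral is uniformly bounded and, by weak-$*$ convergence, tends to $0$ for every $z$. The outer integral is over a fixed bounded set, so dominated convergence applies.
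\end{proof}

\begin{lemma}\label{lem:moments}
For every $T>0$, we have $(\rho_{f_k},\rho_{f_k}u_{f_k})\to(\rho_f,\rho_fu_f)$ in $L^1(Q_T)$.
\end{lemma}

\begin{proof}
Let $\psi$ be one of the functions $1,v_1,\dots,v_n$, and let $R\ge1$. Since $|\psi|\le|v|^2/R$ outside $B_R$, the bounds \eqref{eq:bounds} give
\[
\int_{Q_T}\int_{|v|\ge R}|\psi|\,(f_k+f)\dd v\dd z\le\frac{4TE_0}{R}.
\]
It therefore suffices to show, for fixed $R$, that $a_k:=\int_{B_R}\psi\,(f_k-f)\dd v\to0$ in $L^1(Q_T)$.

Set $b_k:=\mathbf 1_{Q_T}\operatorname{sgn}a_k$. We pass to a subsequence along which $\|a_k\|_{L^1(Q_T)}$ tends to its upper limit and $b_k\to b$ weakly-$*$ in $L^\infty$. Extend $w_k:=g_k-g$ by zero to $t\le0$. Then \eqref{eq:Phi} gives $(f_k-f)(z,v)=\int_0^\infty e^{-\sigma}w_k(z-\sigma\bar v,v)\dd\sigma$, so by Fubini's theorem
\[
\|a_k\|_{L^1(Q_T)}=\int_{Q_T}a_kb_k\dd z=\int_\Omega w_k\,\psi\,Lb_k\dd z\dd v,\qquad \Omega:=(0,T)\times B_{T+RT}\times B_R .
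\]
Here we used that, for $t>0$ and $|v|<R$, the function $Lb_k$ vanishes outside $\Omega$.

By Lemma \ref{lem:dual} applied to $b_k-b$, we have $Lb_k\to Lb$ in $L^2(\Omega)$. As $|Lb_k|\le1$ and $\Omega$ is bounded, $\psi Lb_k\to\psi Lb$ strongly in $L^{p/(p-1)}(\Omega)$. Since $w_k\weakto0$ in $L^p(\Omega)$ by \eqref{eq:weak}, the last integral tends to $0$.
\end{proof}

After a further diagonal extraction, the convergence in Lemma \ref{lem:moments} also holds a.e.\ in $(0,\infty)\times\R^n$. The next step is Scheff\'e's argument \cite{scheffe1947}.

\begin{lemma}\label{lem:Mconv}
For every $T>0$, we have $M[f_k]\to M[f]$ in $L^1(Q_T\times\R^n)$.
\end{lemma}

\begin{proof}
For a.e.\ $z$ with $\rho_f(z)>0$ we have $(\rho_{f_k},u_{f_k})\to(\rho_f,u_f)$. By \eqref{eq:M}, $M[f_k]\to M[f]$ for all $v$ off the sphere $|v-u_f|^2=c_1\rho_f^{\gamma-1}$. Where $\rho_f(z)=0$, we have $M[f]=0$ for a.e.\ $v$. Thus $(M[f]-M[f_k])_+\to0$ a.e., and this sequence is dominated by the integrable function $M[f]$. By Lemmas \ref{lem:min} and \ref{lem:moments},
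\[
\int_{Q_T\times\R^n}|M[f_k]-M[f]|=\int_{Q_T}(\rho_{f_k}-\rho_f)+2\int_{Q_T\times\R^n}(M[f]-M[f_k])_+\longrightarrow0 .\qedhere
\]
\end{proof}

We can now identify $g$. For $\phi\in C_c((0,\infty)\times\R^{2n})$, equation \eqref{eq:delay} gives
\[
\int_0^\infty\!\!\iint_{\R^{2n}}g_k\,\phi\dd x\dd v\dd t=\int_0^\infty\!\!\iint_{\R^{2n}}M[f_k](t,x,v)\,\phi(t+\ve_k,x,v)\dd x\dd v\dd t .
\]
The left side tends to $\int g\phi$ by \eqref{eq:weak}. The right side tends to $\int M[f]\phi$ by Lemma \ref{lem:Mconv} and the uniform continuity of $\phi$. Hence $g=M[f]$ a.e., and so $f(t)=\Phi(M[f])(t)$ for every $t\ge0$. Together with \eqref{eq:bounds}, this shows that $f$ is a mild solution.

\section{Proof of Theorem \ref{thm:main}: Kinetic Entropy Inequality}\label{sec:kei}

Let $f$ be any mild solution, and set
\[
h(t):=\calH(f(t)),\qquad m(t):=\calH(M[f](t)),\qquad y(t):=e^{-t}\calH(f_0)+\int_0^te^{s-t}m(s)\dd s .
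\]
By Lemma \ref{lem:min}, $0\le m\le h$ a.e., so $m\in L^\infty(0,\infty)$. Thus $y$ is Lipschitz and $y'=m-y$ a.e. Since $f=\Phi(M[f])$, inequality \eqref{eq:jensen} says that $h(t)\le y(t)$ for every $t\ge0$. Therefore
\[
h(t)+\int_0^t(h-m)\dd s\le y(t)+\int_0^t(y-m)\dd s=y(0)=\calH(f_0).
\]
This is \eqref{eq:kei}, and Theorem \ref{thm:main} is proved. \qed

\appendix

\section{Proof of Lemma \ref{lem:min}}\label{app:min}

We follow the standard argument; see \cite{bouchut1999,berthelinbouchut2000}. Write $M=M[f]$ and $r^2=c_1\rho_f^{\gamma-1}$. For every $d\ge0$, polar coordinates and the identity $\frac{n+d}{2}=\frac1{\gamma-1}$ give
\[
\int_{\R^n}M\dd v=c_2\,\pi^{n/2}\,\frac{\Gamma(\frac d2+1)}{\Gamma(\frac{n+d}2+1)}\,r^{n+d}=\rho_f .
\]
Since $M$ is symmetric about $u_f$, we also have $\int_{\R^n}vM\dd v=\rho_fu_f$.

Put $\alpha(v):=r^2-|v-u_f|^2$ and $\ell(v):=\frac12(|v|^2+\alpha(v))$, and note that $\ell$ is affine. For each $v$, the convex function
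\[
\xi\mapsto H(\xi,v)-\ell(v)\,\xi=\Psi(\xi)-\tfrac12\alpha(v)\,\xi
\]
attains its minimum over $[0,\infty)$ at $\xi=M(v)$. Indeed, for $d>0$ its derivative is $\frac12\big((\xi/c_2)^{2/d}-\alpha(v)\big)$. For $d=0$ it equals $-\frac12\alpha(v)\xi$ on $[0,c_2]$ and is infinite for $\xi>c_2$. Consequently
\[
H(M,v)\le H(f,v)+\ell(v)\,(M-f).
\]
The last term has integral zero, because $M$ and $f$ have the same mass and momentum. Integrating in $v$ proves the lemma. \qed

\end{document}
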